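\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\LL}{\operatorname{LL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}

\title[Degrees in a random graph with duplications]{The whole degree
sequence of a random graph with duplications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random graph of Backhausz and M\'ori, in which every step
duplicates one random vertex and erases the edges of another. They
proved that for fixed $d$ the proportion of vertices of degree $d$
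converges a.s.\ to a constant $c_d$. We give an a.s.\ error bound valid
for all $d$ simultaneously, and show that after $n$ steps the
proportions are asymptotic to $c_d$ uniformly in $d\le d_n$ if and only
if $nc_{d_n}/((d_n+1)\log\log n)\to\infty$. The numbers of vertices of
degrees $d\ge b_n$, divided by $d+1$, are approximated in total
variation by independent Poisson variables if and only if
$b_n\to\infty$. The maximal degree is
$\frac14\log^2n+O(\log n\log\log n)$ a.s., with Gumbel fluctuations.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A limit theorem for the degree distribution of a growing random graph
usually concerns a fixed degree. It does not say how far into the tail
the limit describes the finite graph, or what happens beyond that
point. For the preferential attachment tree, Brightwell and Luczak
\cite[2012]{bl} found the range of concentration up to a logarithmic
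factor. Here we consider these questions for a graph that grows by
duplication.

Duplication models come from the study of biological networks; see
Chung, Lu, Dewey and Galas \cite[2003]{chung}. For models in which each
edge is copied with a given probability, the maximal degree was studied
by Frieze, Turowski and Szpankowski \cite[2023]{fts}, and limit theorems
for degrees, including a central limit theorem for fixed degrees, were
obtained by Dey, Maitra, Manthripragada and Terlov
\cite[2026]{dey1,dey2}. In those models no existing edge is removed.

Backhausz and M\'ori \cite[2015]{bm} introduced a model in which all
edges are copied, and the graph is kept sparse by erasing the edges of a
random vertex at every step. They proved that it has an a.s.\ asymptotic
degree distribution with a stretched exponential tail. Th\"ornblad
\cite[2015]{th} proved the analogous theorem for a variant in which each
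step is a duplication with probability $p$ and an erasure otherwise; for
$p=1/2$ the limit is the same. Both theorems concern fixed degrees and
give no rate. For Th\"ornblad's model with $p=1/2$, Backhausz and M\'ori
\cite[2016]{bm2} showed that the limit points of the maximal degree
divided by $\log^2n$ lie a.s.\ between $1/16$ and $9/4$.

The closest other results concern branching populations with neutral
mutations, whose families correspond to cliques. In that continuous time
setting Champagnat and Lambert \cite[2013]{cl} proved that the sizes of
the largest critical families, centred and scaled, converge in
distribution to a mixed Poisson process. Henry \cite[2017]{henry} proved
central limit theorems for the number of families of fixed size when the
families are subcritical. These results rest on the branching property.
The model of \cite{bm} lacks it, since exactly one vertex is duplicated
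and exactly one loses its edges at each step. Moreover, its first
version is not a union of cliques.

In this paper we treat all degrees at once, in both versions of the
model of \cite{bm}. We prove a uniform strong law with an error term,
and find a necessary and sufficient condition for the range in which the
limit distribution is asymptotically correct. We then approximate the
joint law of the degree counts above a threshold by independent Poisson
variables, in total variation. The threshold may tend to infinity
arbitrarily slowly, and it cannot stay bounded. This is a counterpart of
the Poisson approximation for logarithmic combinatorial structures
\cite{abt}, where it is the small components that become independent.
Finally, we determine the maximal degree, and close the gap left in
\cite{bm2} for $p=1/2$. The strong law comes from an exponential
supermartingale. For the Poisson approximation we read the process
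backwards in time and resample the large cliques.

\section{Definition of the model and main results}

The graph starts from the single vertex $0$. At step $n\ge1$ two
vertices $u_n,v_n$ are drawn from $\{0,\dots,n-1\}$, uniformly and
independently of each other and of the past. A new vertex $n$ is joined
to $u_n$ and to every neighbor of $u_n$. The step ends in one of two
ways.

\textit{Version 1}. All edges at $v_n$ are erased, except the edge
between $v_n$ and $n$ if there is one.

\textit{Version 2}. All edges at $v_n$ are erased.

In version 2 the graph is always a disjoint union of cliques. Let
$X[n,d]$ be the number of vertices of degree $d$ after $n$ steps. The
following is contained in Theorems 1--3 and Corollary 6 of \cite{bm}.

\begin{thmA}
In both versions, $X[n,d]/(n+1)\to c_d$ a.s.\ for every fixed $d$, where
\[
c_d=(d+1)\int_0^\infty\frac{s^de^{-s}}{(1+s)^{d+2}}\,ds .
\]
Moreover, $\sum_dc_d=1$, and $c_d\sim(e\pi)^{1/2}d^{1/4}e^{-2\sqrt d}$
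as $d\to\infty$.
\end{thmA}

Theorems \ref{uniform}--\ref{max} below hold for both versions. We write
$\LL n=\log\log n$.

\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that, almost surely, for all
sufficiently large $n$ and all $d\ge0$,
\[
\bigl|X[n,d]-(n+1)c_d\bigr|\le
C\Bigl(\sqrt{(d+1)\,nc_d\,\LL n}+(d+1)\LL n\Bigr).
\]
\end{theorem}

The factor $d+1$ appears because vertices of degree $d$ come in cliques
of size $d+1$. If the number of these cliques were Poisson, the variance
of $X[n,d]$ would be about $n(d+1)c_d$. For fixed $d$ the fluctuations
are smaller.

\begin{theorem}\label{clt}
For every fixed $m$ the vector $n^{-1/2}(X[n,d]-nc_d)_{0\le d\le m}$
converges in distribution to a centred normal vector, whose covariance
is determined by \eqref{sigma} below. The limiting variance $\sigma_d^2$
of coordinate $d$ satisfies $0<\sigma_d^2<(d+1)c_d$.
\end{theorem}

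This is the only obstacle to Poisson approximation.

\begin{theorem}\label{poisson}
Let $\Pi_{n,d}$, $d\ge0$, be independent Poisson variables with means
$(n+1)c_d/(d+1)$, and let $(b_n)$ be a sequence of nonnegative integers.
The total variation distance between the laws of
\[
\bigl(X[n,d]\bigr)_{d\ge b_n}\qquad\text{and}\qquad
\bigl((d+1)\Pi_{n,d}\bigr)_{d\ge b_n}
\]
tends to $0$ if and only if $b_n\to\infty$.
\end{theorem}

Theorems \ref{uniform} and \ref{poisson} together give the exact range
of validity of Theorem A.

\begin{theorem}\label{range}
For a sequence $(d_n)$ of nonnegative integers, the relation
\begin{equation}\label{unifconv}
\max_{0\le d\le d_n}\left|\frac{X[n,d]}{(n+1)c_d}-1\right|\to0
\end{equation}
holds almost surely if
\begin{equation}\label{cond}
\frac{n\,c_{d_n}}{(d_n+1)\LL n}\to\infty .
\end{equation}
If \eqref{cond} fails, then \eqref{unifconv} does not hold even in
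probability.
\end{theorem}

By Theorem A, condition \eqref{cond} says that
\[
\log n-\tfrac32\LL n-\log\LL n-2\sqrt{d_n}\to\infty .
\]
Theorem \ref{range} also shows that $\LL n$ cannot be replaced by any
$o(\LL n)$ in Theorem \ref{uniform}, since that would give
\eqref{unifconv} in a wider range.

\begin{theorem}\label{max}
Let $M_n$ be the maximal degree after $n$ steps. Then
\[
\limsup_{n\to\infty}\frac{\bigl|2\sqrt{M_n}-\log n\bigr|}{\LL n}=\frac12
\quad\text{a.s.};
\]
in particular, $M_n=\frac14\log^2n+O(\log n\,\LL n)$ a.s. For every real
$x$,
\[
P\Bigl(2\sqrt{M_n}\le\log n-\tfrac12\LL n+\tfrac12\log(2e\pi)+x\Bigr)
\to\exp(-e^{-x}).
\]
\end{theorem}

In Th\"ornblad's model with $p=1/2$, each step chooses one uniform
vertex, and a fair coin decides whether it is duplicated or loses its
edges. We do not prove the theorems above for that model, but a short
argument identifies the constant left open in \cite{bm2}.

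\begin{prop}\label{thorn}
In Th\"ornblad's model with $p=1/2$, the maximal degree after $n$ steps
is a.s.\ asymptotic to $\frac14\log^2n$.
\end{prop}

\section{Proofs}

\subsection*{Preliminaries.}
We work with version 2 unless we say otherwise. The letter $C$ denotes
constants that may change from line to line, and $\cF_j$ is the
$\sigma$-field of the first $j$ steps. Test functions $f$ are defined on
the nonnegative integers and satisfy $f(0)=0$; $\|f\|$ is the supremum
norm, and $\nabla f(k)=f(k+1)-f(k)$.

The \emph{descendants} of a vertex $x$ from time $m$ form a set which
equals $\{x\}$ after step $m$. At each later step $j$, vertex $j$ is
added to this set if $u_j$ belongs to it, and then $v_j$ is removed.
\emph{Family} $m$ consists of the descendants of $v_m$ from time $m$,
where $v_0=0$. The nonempty families are exactly the cliques. Let
$K_i(n)$ be the size of family $i$ after step $n$, and put
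\[
Y_n(f)=\sum_{i=0}^nf(K_i(n)),\qquad R_n=\sum_{i=0}^nK_i(n)^2,\qquad
K_n^*=\max_iK_i(n).
\]
We identify sets with their indicator functions. Thus $Y[n,k]=Y_n(\{k\})$
is the number of $k$-cliques, and $X[n,d]=(d+1)Y[n,d+1]$.

At step $j$ a family of size $k$ grows by one and shrinks by one with
probability $\frac kj(1-\frac kj)$ each, so its size is a martingale.
Let $U_j$ and $V_j$ be the sizes, before step $j$, of the families of
$u_j$ and $v_j$. They are conditionally i.i.d.\ given $\cF_{j-1}$, with
law $kY[j-1,k]/j$. If the two families are different, then
\begin{equation}\label{step}
Y_j(f)-Y_{j-1}(f)=f(1)+\nabla f(U_j)-\nabla f(V_j-1).
\end{equation}
They coincide with conditional probability $R_{j-1}/j^2$, and then
$\nabla^2f(U_j-1)$ must be subtracted from the right-hand side. With
\[
\cL f(k)=k\bigl(f(k+1)-2f(k)+f(k-1)\bigr),\qquad \cL f(0)=0,
\]
we obtain
\begin{multline}\label{drift}
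E\bigl(Y_j(f)-Y_{j-1}(f)\bigm|\cF_{j-1}\bigr)\\
=f(1)+\frac{Y_{j-1}(\cL f)}j-\frac1{j^2}\sum_iK_i(j-1)\,\cL f(K_i(j-1)).
\end{multline}

The operator $\cL$ generates the critical linear birth and death
process. Let $Q_s$ be its semigroup. Started from one individual, this
process is alive at time $s$ with probability $1/(1+s)$, and has size
$k\ge1$ with probability $p_s(k)=s^{k-1}/(1+s)^{k+1}$. Put
\[
y_k=\frac{c_{k-1}}k=\int_0^\infty e^{-s}p_s(k)\,ds,\qquad
\lambda_k=(n+1)y_k,
\]
and
\[
y(f)=\sum_{k\ge1}y_kf(k)=\int_0^\infty e^{-s}Q_sf(1)\,ds,\qquad
D_n(f)=Y_n(f)-(n+1)y(f).
\]
The sequence $(y_k)$ is decreasing, and by Theorem A
\begin{equation}\label{yasymp}
y_k\sim(e\pi)^{1/2}k^{-3/4}e^{-2\sqrt k},\qquad
y([k,\infty))\sim(e\pi)^{1/2}k^{-1/4}e^{-2\sqrt k}.
\end{equation}
For bounded $f$, partial integration gives
\begin{equation}\label{stat}
y(\cL f)+f(1)=y(f).
\end{equation}
Start the birth and death process from $k$ individuals, and add $r$
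further ones. The $r$th difference of $f$ at the resulting sizes
vanishes unless all $r$ additional lines survive. Hence
\begin{equation}\label{smooth}
|\nabla^rQ_sf|\le\frac{2^r\|f\|}{(1+s)^r},\qquad
|\cL^rQ_sf(k)|\le\frac{Ck^r\|f\|}{(1+s)^2}\qquad(r=1,2).
\end{equation}

When the final time $n$ is fixed, we write
\[
s_j=\log\frac{n+1}{j+1},\qquad t_j=1+s_j\qquad(0\le j\le n).
\]
Then $s_{j-1}-s_j=1/j+O(j^{-2})$ and $\sum_{j=1}^n1/(jt_j^2)\le C$.
Comparison of an integral with its Riemann sum shows that
\begin{equation}\label{riemann}
\Bigl|\sum_{j=0}^n\psi(s_j)-(n+1)\int_0^\infty e^{-s}\psi(s)\,ds\Bigr|
\le\int_0^\infty|\psi'(s)|\,ds .
\end{equation}
We shall also use the following consequence of the Borel--Cantelli
lemma, applied along $n=\lceil\exp(2^i)\rceil$. If
$P(\max_{j\le n}\zeta_j\ge x)\le C(\log n)/x$ for all $n\ge2$ and $x>0$,
and $\zeta_j\ge0$, then
\begin{equation}\label{blocks}
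\zeta_n=O\bigl(\log n\,(\LL n)^2\bigr)\quad\text{a.s.}
\end{equation}

The use of Laguerre polynomials in the next lemma follows \cite{bm2}.

\begin{lemma}\label{moments}
$(a)$ We have $E\binom{K_i(n)}r\le t_i^{r-1}$ for $r\ge1$, and
\[
P(K_i(n)\ge k)\le2e^{-k/(3t_i)}.
\]

$(b)$ We have $E\sum_iK_i(n)^3\le C(n+1)$, and
$\sup_nR_n/(n+1)<\infty$ a.s.

$(c)$ For $n\ge2$ we have $P(K_n^*\ge k)\le Cn(\log n)e^{-2\sqrt k}$.
Almost surely,
\[
2\sqrt{K_n^*}\le\log n+\bigl(\tfrac12+o(1)\bigr)\LL n.
\]
\end{lemma}

\textbf{Proof.} $(a)$ We have $\cL\binom{\cdot}{r}=(r-1)\binom{\cdot}{r-1}
\ge0$. Hence step $j$ increases $E\binom{K_i}r$ by at most
$\frac{r-1}jE\binom{K_i(j-1)}{r-1}$. By induction,
$E\binom{K_i(n)}r\le(\sum_{j=i+1}^n1/j)^{r-1}\le t_i^{r-1}$. It follows
that $E(1+1/(2t_i))^{K_i(n)}\le2$, and Markov's inequality gives the
tail bound.

$(b)$ The first claim follows from $(a)$, as $\sum_it_i^2\le C(n+1)$. It
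shows that $EU_j^2\le C$, so the increments of $R_j$ have bounded second
moments. Their conditional means are at most $3$ by \eqref{drift}. The
strong law for martingales gives $\limsup R_n/n\le3$.

$(c)$ Let $h(k)=\sum_{r\ge1}\binom kr/(r-1)!$. Then $\cL h=h$ and
$h(1)=1$. Also, $h(k)$ is the value at $-1$ of the Laguerre polynomial
$L_{k-1}^{(1)}$, so Perron's formula \cite[Theorem 8.22.3]{szego} gives
$h(k)\sim\frac12(e\pi)^{-1/2}k^{1/4}e^{2\sqrt k}$. By \eqref{drift},
\[
E\Bigl(\frac{Y_j(h)}{j+1}\Bigm|\cF_{j-1}\Bigr)\le
\frac{Y_{j-1}(h)}j+\frac1{j+1}.
\]
The maximal inequality for nonnegative supermartingales yields
\[
P\Bigl(\max_{j\le n}\frac{Y_j(h)}{j+1}\ge x\Bigr)\le
\frac{1+\log(n+1)}x .
\]
Since $h(K_n^*)\le Y_n(h)$, the first claim follows, and the second one
follows from \eqref{blocks}. \qed

\subsection*{The cliques seen backwards in time.}
We next reveal the final family sizes from the youngest family to the
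oldest. This is the usual point of view of coalescent theory; compare
Kingman \cite{kingman} and Griffiths and Lessard \cite{gl}.

Fix $n$ and write $F_j=K_j(n)$. For $0\le x\le j\le n$ let $w_j(x)$ be
the number of descendants of $x$ from time $j$, counted after step $n$.
The vector $w_j$ depends only on the steps after $j$. We have
$w_n\equiv1$, $F_j=w_j(v_j)$, and
\[
w_{j-1}(x)=w_j(x)\mathbf 1\{x\ne v_j\}+w_j(j)\mathbf 1\{x=u_j\}.
\]
Let $A_j$ be the number of positive entries of $w_j$, and let $N_j$ be
their sum. With
\[
I_j=\mathbf 1\{F_j>0\},\qquad
J_j=\mathbf 1\{u_j\ne v_j,\ w_j(u_j)>0,\ w_j(j)>0\},
\]
we have
\[
A_{j-1}=A_j-I_j-J_j,\qquad N_{j-1}=N_j-F_j,
\]
and $A_n=N_n=n+1$, $F_0=N_0$. Let $\cG_j$ be generated by the triples
$(I_i,J_i,F_i)$ with $i>j$. Put
\[
x_j=\frac{A_j}{j+1},\qquad z_j=\frac{N_j}{j+1},\qquad
\delta_j=\frac{t_j^{3/2}}{\sqrt j}.
\]
Let $q(\,\cdot\,;A,N)$ be the law of the first part of a uniformly
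chosen composition of $N$ into $A$ positive parts. For $A\ge2$ and
$1\le k<N$,
\begin{equation}\label{q}
\begin{split}
q(k;A,N)&=\frac{A-1}{N-1}\prod_{i=1}^{k-1}\Bigl(1-\frac{A-2}{N-1-i}\Bigr),\\
q((k,\infty);A,N)&=\prod_{i=1}^k\Bigl(1-\frac{A-1}{N-i}\Bigr).
\end{split}
\end{equation}

\begin{lemma}\label{back}
$(a)$ Given $\cG_j$, the vector $w_j$ is uniform among the nonnegative
integer vectors with $A_j$ positive entries and sum $N_j$. The
conditional law of $(I_j,J_j)$ depends only on $j$ and $A_j$, and
$P(I_j=1\mid\cG_j)=x_j$. Given $\cG_j$, $J_j$ and $I_j=1$, the law of
$F_j$ is $q(\,\cdot\,;A_j,N_j)$.

$(b)$ We have $E(x_j-1/t_j)^2\le C/(j+1)$. There is an absolute constant
$C_0$ such that for every $B\ge1$, with probability at least $1-C_0/B^2$,
\begin{equation}\label{good}
|x_j-1/t_j|+|z_j-1|\le B\delta_j
\end{equation}
holds for all $1\le j\le n$.
\end{lemma}

\textbf{Proof.} $(a)$ We use downward induction. Suppose that $w_j$ is
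uniform. Its support is then a uniform set of size $A_j$. Given the
support and $u_j,v_j$, which determine $I_j$ and $J_j$, the positive
entries form a uniform composition in any prescribed order. This proves
the statements about $I_j,J_j,F_j$.

Removing one part of a uniform composition leaves, given its value, a
uniform composition. Merging two prescribed parts gives the same law for
the multiset of parts as erasing a uniformly chosen cut point, and the
latter operation produces a uniform composition. So, given $\cG_{j-1}$,
the multiset of entries of $w_{j-1}$ has the required law. A permutation
of $\{0,\dots,j-1\}$ preserves the conditional law of $(w_j,u_j,v_j)$
given $\cG_j$, as well as the values of $I_j,J_j,F_j$. Hence $w_{j-1}$ is
exchangeable given $\cG_{j-1}$, and therefore uniform.

$(b)$ By $(a)$,
\[
E(J_j\mid\cG_j)=\Bigl(1-\frac1j\Bigr)\frac{A_j(A_j-1)}{(j+1)j}
=x_j^2+O(1/j).
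\]
Thus $E(x_{j-1}\mid\cG_j)=x_j-x_j^2/j+O(j^{-2})$, and the conditional
variance of $x_{j-1}$ is at most $j^{-2}$. The numbers $1/t_j$ satisfy
the same recursion up to $O(j^{-2})$, and the map $x\mapsto x-x^2/j$ is
$1$-Lipschitz on $[0,1]$. Therefore
\[
E\bigl((x_{j-1}-1/t_{j-1})^2\bigm|\cG_j\bigr)\le(x_j-1/t_j)^2+Cj^{-2},
\]
which gives the first claim. Next, $E(F_j\mid\cG_j)=z_j$, so $z_j$ is a
martingale as $j$ decreases. Its increments have second moments at most
$EF_j^2/j^2\le3t_j/j^2$, by Lemma \ref{moments}. Both processes start
with zero error at $j=n$. The maximal inequality gives
\[
P\Bigl(\max_{i\ge j}\bigl(|x_i-1/t_i|+|z_i-1|\bigr)\ge x\Bigr)\le
\frac{Ct_j}{jx^2}.
\]
So \eqref{good} fails somewhere in $[2^r,2^{r+1})$ with probability at
most $CB^{-2}t_{2^r}^{-2}$. The sum over $r$ is at most $C_0/B^2$. \qed

\subsection*{Comparison of the two versions.}
As in \cite{bm}, we run both versions with the same vertices $u_j,v_j$.
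The graph of version 2 is then a subgraph of that of version 1. It was
shown in \cite{bm} that $O(\log^{1+\varepsilon}n)$ vertices have
different neighborhoods in the two graphs. For Theorem \ref{poisson} we
need more, namely that the whole components of these vertices have tight
total size.

\begin{lemma}\label{versions}
There is a set $\cZ_n$ of vertices which is a union of components in
both versions, and outside which the two graphs agree after step $n$,
such that the sequence $|\cZ_n|$ is tight and
$|\cZ_n|=O(\log n\,(\LL n)^2)$ a.s.
\end{lemma}

\textbf{Proof.} Call an edge \emph{extra} if it is present in version 1
only. Call step $m$ a \emph{collision} if $v_m$ is equal to $u_m$ or
adjacent to it in version 1, and let $\chi_m$ be the indicator of this
event. Let $\mathcal P_m(n)$ and $\mathcal Q_m(n)$ be the sets of
descendants of $m$ and of $v_m$ from time $m$. Then $\mathcal Q_m(n)$ is
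family $m$, and $\mathcal P_m(n)$ is contained in the family
$\mathcal C_m(n)$ which vertex $m$ joined at its birth.

An extra edge after step $j$ is of one of three kinds: an old extra edge
avoiding $v_j$; a copy $\{j,x\}$ of an old extra edge $\{u_j,x\}$ with
$x\ne v_j$; or the edge $\{j,v_j\}$ of a collision. By induction, every
extra edge after step $n$ joins $\mathcal P_m(n)$ to $\mathcal Q_m(n)$
for some collision $m$. Let $\cZ_n$ be the union of
$\mathcal C_m(n)\cup\mathcal Q_m(n)$ over the collisions $m\le n$ for
which both $\mathcal P_m(n)$ and $\mathcal Q_m(n)$ are nonempty. It
remains to bound its size.

In version 1 step $j$ changes the number of edges by
$1+\deg u_j-\deg v_j$, so the expected number of edges after $n$ steps
is $n$. Hence $E\chi_m\le(m+2(m-1))/m^2\le3/m$. In version 2 the change
is $1+U_j-V_j$, less one if $u_j$ and $v_j$ are in the same family,
which is a collision. So the number $T_n$ of extra edges satisfies
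$ET_n\le3\sum_{j\le n}1/j$. Given $u_m$, a collision has probability
$(1+\deg u_m)/m$, where $1+\deg u_m$ is $U_m$ plus the number of extra
edges at $u_m$. Consequently
\[
E\bigl(\chi_m(U_m+2)\bigr)\le\frac1{m^2}\,
E\Bigl(3\sum_iK_i(m-1)^3+2(K^*_{m-1}+2)T_{m-1}\Bigr)\le\frac Cm .
\]
Here we used Lemma \ref{moments}, splitting according to whether
$K_{m-1}^*\le\sqrt m$, and the bound $T_{m-1}\le m^2$. Family sizes are
martingales, so
\[
\sum_{m\le n}\chi_m\bigl(|\mathcal C_m(n)|+|\mathcal Q_m(n)|\bigr)
\]
is a nonnegative submartingale whose $m$th term has mean at most $C/m$.
It dominates $|\cZ_n|$. Doob's inequality and \eqref{blocks} give the
a.s.\ bound.

To prove tightness, fix $\varepsilon\in(0,1)$ and $m_0$. The collisions
with $m>\varepsilon n$ contribute at most $C(1+\log(1/\varepsilon))$ to
$E|\cZ_n|$. By Lemma \ref{back}, the conditional probability given
$\cF_m$ that $\mathcal P_m(n)$ and $\mathcal Q_m(n)$ are both nonempty is
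\[
\frac{EA_m(A_m-1)}{(m+1)m}\le Ex_m^2\le\frac2{t_m^2}+\frac Cm .
\]
So the probability that some collision with $m_0<m\le\varepsilon n$
contributes to $\cZ_n$ is at most $C/\log(1/\varepsilon)+C/m_0$.
Finally, each family $m\le m_0$ dies out a.s. Indeed, its size is a
nonnegative integer valued martingale, so it is eventually constant, and
it cannot stay at $k>0$ because $\sum_j\frac kj(1-\frac kj)=\infty$. \qed

\subsection*{The uniform strong law.}
For $\Gamma\ge1$ let $\Omega_\Gamma$ be the event that
$R_j\le\Gamma(j+1)$ for all $j$. By Lemma \ref{moments},
$P(\Omega_\Gamma)\to1$ as $\Gamma\to\infty$. The next lemma bounds the
Laplace functional of the clique counts by that of independent Poisson
variables, up to a factor which does not depend on $n$.

\begin{lemma}\label{laplace}
If $\|f\|\le1$, then
\[
E\bigl(e^{Y_n(f)};\Omega_\Gamma\bigr)\le
\exp\bigl((n+1)\,y(e^f-1)+C\Gamma\|f\|\bigr).
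\]
Consequently, for every set $H$ of positive integers and every $x>0$,
with $\lambda=(n+1)y(H)$,
\begin{equation}\label{tail}
P\bigl(|D_n(H)|>2\sqrt{\lambda x}+2x+C\Gamma,\ \Omega_\Gamma\bigr)\le2e^{-x}.
\end{equation}
\end{lemma}

\textbf{Proof.} Put $\eta=\|f\|$, $g_s=Q_se^f$ and $\varphi_s=\log g_s$.
Then $e^{-1}\le g_s\le e$ and $\varphi_s(0)=0$. We have
\[
\partial_s\varphi_s=\frac{\cL g_s}{g_s},\qquad
\partial_s^2\varphi_s=\frac{\cL^2g_s}{g_s}-\Bigl(\frac{\cL g_s}{g_s}\Bigr)^2.
\]
Apply \eqref{smooth} to $e^f-1$, and write $g=g_{s_j}$,
$\varphi=\varphi_{s_j}$. We get $|\nabla^2\varphi|\le C\eta/t_j^2$ and
\begin{equation}\label{taylor}
\varphi_{s_{j-1}}(k)=\varphi(k)+\frac{\cL g(k)}{j\,g(k)}
+O\Bigl(\frac{\eta k^2}{j^2t_j^2}\Bigr).
\end{equation}
Let $1+\alpha$ and $1+\beta$ be the conditional means of
$g(U_j+1)/g(U_j)$ and $g(V_j-1)/g(V_j)$ given $\cF_{j-1}$. Both are at
least $e^{-2}$, and $\alpha+\beta=Y_{j-1}(\cL g/g)/j$. By \eqref{step}
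and the sentence following it,
\[
E\bigl(e^{Y_j(\varphi)-Y_{j-1}(\varphi)}\bigm|\cF_{j-1}\bigr)
=g(1)(1+\alpha)(1+\beta)\Bigl(1+O\Bigl(\frac{\eta R_{j-1}}{j^2t_j^2}\Bigr)\Bigr).
\]
Use $1+a\le e^a$ on each of the four factors. Together with
\eqref{taylor} this shows that
\[
\exp\Bigl(Y_j(\varphi_{s_j})-\sum_{i=0}^j\bigl(g_{s_i}(1)-1\bigr)
-C\eta\sum_{i=1}^j\frac{R_{i-1}}{i^2t_i^2}\Bigr),\qquad0\le j\le n,
\]
is a supermartingale with initial value at most $1$. At $j=n$ we have
$\varphi_{s_n}=f$, and on $\Omega_\Gamma$ the last sum is at most
$C\Gamma$. By \eqref{riemann} and \eqref{smooth}, the first sum is
$(n+1)y(e^f-1)+O(\eta)$. This proves the first claim.

For \eqref{tail} take $f=\pm\theta\mathbf 1_H$ with
$\theta=\min(1,\sqrt{x/\lambda})$, and use Markov's inequality and
$e^{\pm\theta}-1\mp\theta\le\theta^2$. \qed

\begin{prop}\label{intervals}
There is an absolute constant $C$ such that, almost surely, for all
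sufficiently large $n$ and all finite or infinite intervals $H$ of
positive integers,
\[
|D_n(H)|\le C\bigl(\sqrt{n\,y(H)\LL n}+\LL n\bigr).
\]
\end{prop}

\textbf{Proof.} It suffices to work on $\Omega_\Gamma$ with fixed
$\Gamma$. The term $C\Gamma$ in \eqref{tail} is eventually smaller than
$\LL n$, so the constants below do not depend on $\Gamma$. Taking
$x=3\log j$ in \eqref{tail}, we find that a.s., for all large $j$ and
all $k\le j$,
\begin{equation}\label{crude}
|D_j(\{k\})|\le C\bigl(\sqrt{jy_k\log j}+\log j\bigr).
\end{equation}

Let $m=\lfloor\exp(i^{1/4})\rfloor$ and
$m'=\lfloor\exp((i+1)^{1/4})\rfloor$. For large $i$ we have
$m'-m\le m/\log^3m$. By Lemma \ref{moments} and \eqref{yasymp},
eventually all $n\in[m,m']$ satisfy $K_n^*\le\log^2m$ and
$(n+1)y((\log^2m,\infty))\le1$. So we only need to consider intervals
$H=[k_1,k_2]\subset[1,\log^2m]$, and there are at most $\log^4m$ of them.
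Put $x=9\LL m$. Then $\sum_ie^{-x}\log^4m<\infty$, so events of
probability $O(e^{-x})$ for each pair $(i,H)$ eventually do not occur.
In particular, \eqref{tail} gives the required bound at time $m$.

Let $f=\mathbf 1_H$ and $\lambda=my(H)$. The function $\cL f$ is
$O(\log^2m)$, and it is supported on the set $\partial H$ of positive
numbers among $k_1-1,k_1,k_2,k_2+1$. For $k\in\partial H$ we have
$y_k\le Cy(H)$. Hence \eqref{crude} gives, for $m\le j\le m'$ and
$k\in\partial H$,
\[
|D_j(\{k\})|\le C\bigl(\sqrt{\lambda\log m}+\log m\bigr),\qquad
Y[j,k]\le C(\lambda+\log m).
\]
By \eqref{drift} and \eqref{stat}, the conditional mean of
$D_j(f)-D_{j-1}(f)$ is $D_{j-1}(\cL f)/j+O(R_{j-1}/j^2)$. The absolute
values of these means over $m<j\le m'$ sum to at most
$C(\sqrt\lambda+1)$.

The increments of $Y_j(f)$ are bounded by $3$. They vanish unless
$1\in H$ or one of $U_j,V_j$ lies in $\partial H$. Since
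$f(1)\le C\lambda/m$, their conditional variances sum to at most
\[
C\,\frac{m'-m}m\,(\lambda+\log m)\log^2m\le C(\lambda+1).
\]
Freedman's inequality \cite{freedman} states that a martingale starting
from $0$, with increments bounded by $c$, reaches the level $z$ while
its predictable quadratic variation is at most $v$ with probability at
most $\exp(-z^2/(2v+2cz/3))$. We apply it with $v=C(\lambda+1)$ and $z$
a large constant times $\sqrt{\lambda x}+x$, so that this probability is
at most $e^{-x}$. It follows that eventually
\[
\max_{m\le n\le m'}|D_n(f)-D_m(f)|\le C\bigl(\sqrt{\lambda x}+x\bigr)
\]
for all the intervals considered. \qed

\textbf{Proof of Theorem \ref{uniform}.} For version 2, take
$H=\{d+1\}$ in Proposition \ref{intervals} and multiply by $d+1$. By
Lemma \ref{versions}, the values of $X[n,d]$ in the two versions
eventually differ by at most $\log^{3/2}n$. If $d\ge\log^{3/2}n$, this
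is absorbed by the second term of the bound. Otherwise $nc_d\ge\sqrt n$
for large $n$, and it is absorbed by the first term. \qed

\subsection*{Fixed degrees.}
\textbf{Proof of Theorem \ref{clt}.} By Lemma \ref{versions} and the
Cram\'er--Wold device, it suffices to find the limit law of
$D_n(f)/\sqrt n$ in version 2 for finitely supported $f$. Put
$\psi_s=Q_sf$. By \eqref{drift}, \eqref{smooth} and Taylor's formula,
\[
E\bigl(Y_j(\psi_{s_j})\bigm|\cF_{j-1}\bigr)=Y_{j-1}(\psi_{s_{j-1}})
+\psi_{s_j}(1)+O\Bigl(\frac{R_{j-1}}{j^2t_j^2}\Bigr).
\]
Summing and using \eqref{riemann}, we see that $D_n(f)$ differs by an
a.s.\ bounded amount from the sum of the bounded martingale differences
\[
\xi_j=Y_j(\psi_{s_j})-E\bigl(Y_j(\psi_{s_j})\bigm|\cF_{j-1}\bigr),
\qquad1\le j\le n.
\]
By \eqref{step}, the conditional variance of $\xi_j$ is the sum of the
conditional variances of $\nabla\psi_{s_j}(U_j)$ and
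$\nabla\psi_{s_j}(V_j-1)$, up to $O(R_{j-1}/j^2)$. By Theorem A, the
conditional law of $U_j$ converges a.s.\ in total variation to the law
of a variable $\kappa$ with $P(\kappa=k)=ky_k$. Hence the sum of the
conditional variances, divided by $n$, converges a.s.\ to
\begin{equation}\label{sigma}
\sigma^2(f)=\int_0^\infty e^{-s}\bigl(\Var\nabla\psi_s(\kappa)
+\Var\nabla\psi_s(\kappa-1)\bigr)\,ds .
\end{equation}
The martingale central limit theorem \cite[Corollary 3.1]{hh} shows that
$D_n(f)/\sqrt n$ converges in distribution to $N(0,\sigma^2(f))$. If
$f\ne0$, the integrand is positive near $s=0$, so $\sigma^2(f)>0$.

For the upper bound, note that
\[
\cL(\psi^2)(k)=2\psi(k)\cL\psi(k)
+k\bigl(\nabla\psi(k)\bigr)^2+k\bigl(\nabla\psi(k-1)\bigr)^2 .
\]
Together with \eqref{stat} for $\psi_s^2$, this gives
\[
-\frac d{ds}\bigl(e^{-s}y(\psi_s^2)\bigr)=e^{-s}\Bigl(\psi_s(1)^2
+E\bigl(\nabla\psi_s(\kappa)\bigr)^2
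+E\bigl(\nabla\psi_s(\kappa-1)\bigr)^2\Bigr).
\]
Integrating, we get
$\sigma^2(f)\le y(f^2)-\int_0^\infty e^{-s}\psi_s(1)^2\,ds$. For
$f=(d+1)\mathbf 1_{\{d+1\}}$ we have $y(f^2)=(d+1)c_d$ and
$\psi_s(1)>0$ for $s>0$. Thus $\sigma_d^2<(d+1)c_d$. \qed

\subsection*{Poisson approximation.}
\textbf{Proof of Theorem \ref{poisson}.} If $b_n\le d$ along a
subsequence for some fixed $d$, then $X[n,d]$ and $(d+1)\Pi_{n,d}$ have
different normal limits under the same normalization, by Theorem
\ref{clt}. So the condition is necessary.

Let $b=b_n\to\infty$; we may assume $b\ge4$. By Lemma \ref{versions},
with probability tending to $1$ the two versions have the same $X[n,d]$
for all $d\ge b$. Put
\[
K=\lfloor\tfrac13\log^2n\rfloor,\qquad j_0=\lceil n^{1/30}\rceil .
\]
By Lemma \ref{moments} and \eqref{yasymp}, $P(K_n^*>K)\to0$ and
$\sum_{k>K}\lambda_k\to0$. It therefore suffices to compare
$(Y[n,k])_{b<k\le K}$ with independent Poisson variables of means
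$\lambda_k$.

The plan is as follows. We resample most of the large values among the
$F_j$ with fresh coins, which makes their counts conditionally
independent and nearly Poisson. Resampling disturbs the running total
$N_j$. We restore it gradually, by turning a few families of size $2$
into families of size $3$ or conversely, which leaves the large counts
unchanged. The corrected sequence turns out to have almost the same law
as the original one.

Fix $B\ge1$ and call $j$ \emph{good} if \eqref{good} holds. Below $n$ is
large, and all constants except $C_0$ may depend on $B$.

\emph{Step 1. The transition probabilities.} Write
\[
q_j(k)=q(k;A_j,N_j),\qquad
\gamma_j(k)=\frac1{t_j}\Bigl(1-\frac1{t_j}\Bigr)^{k-1}=t_j\,p_{s_j}(k)
\le Ce^{-k/t_j}.
\]
Let $j\ge j_0$ be good and $k\le K$. Then $Kt_j\delta_j$ is uniformly
small, and every fraction in \eqref{q} equals $1/t_j+O(\delta_j)$.
Comparing the products factor by factor, we get
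\begin{equation}\label{add}
x_jq_j(k)=p_{s_j}(k)+O\bigl(k\delta_je^{-k/t_j}\bigr).
\end{equation}
If also $s_j\ge1$, then $1-1/t_j\ge1/2$, and so
\begin{equation}\label{mult}
q_j(k)=\gamma_j(k)\bigl(1+O(kt_j\delta_j)\bigr),\qquad
x_j=t_j^{-1}\bigl(1+O(t_j\delta_j)\bigr).
\end{equation}
In this case the logarithm of each factor in \eqref{q} has derivative
$O(1/j)$ with respect to $N$. Thus, for $|\Delta|\le j/\log^4n$,
\begin{equation}\label{shift}
q(k;A_j,N_j+\Delta)=q_j(k)\bigl(1+O(k|\Delta|/j)\bigr).
\end{equation}
Likewise, the mass of $(K,\infty)$ is $O(e^{-K/t_j})$, and it changes by
a factor $1+O(K|\Delta|/j)$.

\emph{Step 2. Resampling.} Let
\[
S_j=\bigl\{k:\ b<k\le K,\ 1\le s_j\le\tfrac32\sqrt k\bigr\}.
\]
If $S_j$ is nonempty, then $j\ge n^{1/8}$. For $k\in S_j$ we have
\begin{equation}\label{rare}
t_j\le2\sqrt k,\qquad \gamma_j(k)\le Ce^{-\sqrt k/2}.
\end{equation}
All the random choices that follow use fresh independent randomness. If
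$F_j=k\in S_j$, give the index $j$ the label $k$. If $F_j=1$, give it the
label $k$ with probability $k^{-2}$ for each $k\in S_j$, and no label
with the remaining probability. Other indices get no label. If $j$ has
no label, put $G_j=F_j$. If it has label $k$, put $G_j=k$ with
probability
\[
r_j(k)=\frac{\gamma_j(k)}{\gamma_j(k)+k^{-2}\gamma_j(1)}\le
Ck^2e^{-\sqrt k/2},
\]
and $G_j=1$ otherwise. Let $\cH_j$ be generated by $\cG_j$ and by all
auxiliary choices attached to indices greater than $j$, including those
of Step 3. For good $j$ and $k\in S_j$, \eqref{mult} gives
\begin{equation}\label{Glaw}
\begin{split}
P(G_j=k\mid\cH_j,J_j,I_j=1)&=\bigl(q_j(k)+k^{-2}q_j(1)\bigr)r_j(k)\\
&=\gamma_j(k)\bigl(1+O(kt_j\delta_j)\bigr).
\end{split}
\end{equation}

Let $W_k$ be the number of indices $j$ with $G_j=k$. Condition on all the
$(I_j,J_j,F_j)$ and all the labels. Then the variables $W_k$,
$b<k\le K$, are independent. Each $W_k$ is a sum of independent
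Bernoulli variables with parameters
\[
m_{jk}=\begin{cases}
r_j(k)\,\mathbf 1\{j\text{ has label }k\},&k\in S_j,\\
\mathbf 1\{F_j=k\},&k\notin S_j.
\end{cases}
\]
By the Stein--Chen method, the total variation distance of such a sum
from the Poisson law of mean $\lambda_k$ is at most
\begin{equation}\label{stein}
\bigl(1\wedge\lambda_k^{-1/2}\bigr)\Bigl|\sum_jm_{jk}-\lambda_k\Bigr|
+\bigl(1\wedge\lambda_k^{-1}\bigr)\sum_jm_{jk}^2 .
\end{equation}
(The two prefactors bound the solution of Stein's equation and its first
difference; see \cite[Lemma 1.1.1]{bhj}.) We estimate the expectation of
\eqref{stein} on the event that all indices are good.

The function $s\mapsto p_s(k)$ is unimodal with maximum $O(k^{-2})$. So
by \eqref{riemann} we may replace $\lambda_k$ inside the absolute value
by $\sum_jp_{s_j}(k)$, at a cost of $O(k^{-2})$.

By Lemma \ref{moments}$(a)$, the indices $j<j_0$ then contribute at most
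\[
C\bigl(1\wedge\lambda_k^{-1/2}\bigr)j_0\,e^{-k/(3t_0)}.
\]
If $k\le\frac15\log^2n$, then $\lambda_k^{-1/2}\le n^{-1/20}$. Otherwise
$e^{-k/(3t_0)}\le n^{-1/20}$. The sum of these contributions over
$k\le K$ is therefore $o(1)$.

For good $j\ge j_0$, \eqref{add}, \eqref{mult} and \eqref{Glaw} give
\[
E(m_{jk}\mid\cH_j)=p_{s_j}(k)+O\bigl(kt_j\delta_je^{-k/t_j}\bigr).
\]
The error terms sum to at most
\[
Ck\sqrt n\int_1^\infty t^{5/2}e^{-t/2-k/t}\,dt\le
Ck\sqrt n\,e^{-6\sqrt k/5}\le C\sqrt{\lambda_k}\,e^{-\sqrt k/7}.
\]
Here we used $3t/8+k/t\ge\frac65\sqrt k$ and \eqref{yasymp}. Next, put
\[
\nu_k=\sum_{j\ge j_0}E(m_{jk}^2;\ j\text{ good}).
\]
The terms with $k\in S_j$ are at most $Cr_j(k)p_{s_j}(k)$, and the others
are at most $Ce^{-k/t_j}$. Treating separately the ranges
$1\le s_j\le\frac32\sqrt k$, $s_j<1$ and $s_j>\frac32\sqrt k$, we obtain
\begin{align*}
\nu_k&\le Ck^2e^{-\sqrt k/2}(\lambda_k+1)+Cne^{-k/2}
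+Cn\int_{3\sqrt k/2}^\infty e^{-t-k/t}\,dt\\
&\le C(\lambda_k+1)e^{-\sqrt k/7},
\end{align*}
since the integral is $O(e^{-13\sqrt k/6})$. The event that $j$ is good
belongs to $\cH_j$. Hence the sum of $m_{jk}-E(m_{jk}\mid\cH_j)$ over
good $j\ge j_0$ is a martingale sum, with second moment at most $\nu_k$.

We add the bounds \eqref{stein} over $k$ and use Lemma \ref{back}$(b)$.
The distance of $(W_k)_{b<k\le K}$ from the independent Poisson
variables is at most
\begin{equation}\label{first}
\frac{C_0}{B^2}+C\sum_{k>b}\bigl(e^{-\sqrt k/14}+k^{-2}\bigr)+o(1)
=\frac{C_0}{B^2}+o(1).
\end{equation}

\emph{Step 3. Restoring the total.} We construct variables $\tilde F_j$
for $j=n,\dots,1$, together with
\[
\tilde N_n=n+1,\qquad\tilde N_{j-1}=\tilde N_j-\tilde F_j,\qquad
\Delta_j=\tilde N_j-N_j,
\]
and put $\tilde F_0=\tilde N_0$. The \emph{window} is the set of indices
$j\ge j_0$ with $s_j\ge1$. Outside the window put $\tilde F_j=F_j$. In
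the window put $\tilde F_j=G_j$, with two exceptions.
\begin{itemize}
\item If $\Delta_j>0$ and $F_j=2$, put $\tilde F_j=3$ with probability
$3|\Delta_j|/(jx_jq_j(2))$.
\item If $\Delta_j<0$ and $F_j=3$, put $\tilde F_j=2$ with probability
$3|\Delta_j|/(jx_jq_j(3))$.
\end{itemize}
These rules are followed until the construction \emph{fails}, which it
can do in three ways.
\begin{itemize}
\item It fails before an index $j$ of the window if $j$ is not good or
if $|\Delta_j|>j/\log^4n$.
\item It fails at an index $j$ of the window if $F_j>K$. In this case
$\tilde F_j$ is drawn from $q(\,\cdot\,;A_j,\tilde N_j)$ conditioned on
$(K,\infty)$.
\item It fails before the index $j_0-1$ if $\Delta_{j_0-1}\ne0$.
\end{itemize}
After a failure, $\tilde F_j$ is drawn from $q(\,\cdot\,;A_j,\tilde N_j)$
if $I_j=1$, and is $0$ otherwise. The probabilities in the two
exceptions are less than $1$, because $x_jq_j(2)$ and $x_jq_j(3)$ are of
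order $t_j^{-2}$. By \eqref{mult} and \eqref{shift}, $\tilde F_j$ always
lies in the support of $q(\,\cdot\,;A_j,\tilde N_j)$ when $I_j=1$, so
the construction is well defined. If there is no failure, then for every
$b<k\le K$ exactly $W_k$ of the $\tilde F_j$ are equal to $k$.

Let
\[
\varepsilon_j=\sum_{k\in S_j}k^5\gamma_j(k).
\]
By \eqref{rare}, $\varepsilon_j\le C$, and $\varepsilon_j=0$ for
$j<n^{1/8}$. Consider an index $j$ of the window reached without
failure, and for the moment count $F_j-\tilde F_j$ as $0$ if $F_j>K$.
Given $\cH_j$, the two exceptions change $\Delta$ by one unit towards
zero with probability exactly $3|\Delta_j|/j$. By \eqref{mult},
\eqref{rare} and \eqref{Glaw}, resampling contributes
$O(\varepsilon_j/\sqrt j)$ to the mean of $F_j-\tilde F_j$, and
$O(\varepsilon_j)$ to its second moment. Since
$\Delta_{j-1}=\Delta_j+F_j-\tilde F_j$, the conditional mean of
$\Delta_{j-1}^2$ is at most
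\[
\Delta_j^2-\frac{6\Delta_j^2}j+\frac{C|\Delta_j|\varepsilon_j}{\sqrt j}
+\frac{3|\Delta_j|}j+C\varepsilon_j
\le\Bigl(1-\frac2j\Bigr)\Delta_j^2+C\varepsilon_j .
\]
We used that $|\Delta_j|\le\Delta_j^2$, as $\Delta_j$ is an integer.

Let $\Delta_j'=\Delta_j$ if the indices $n,\dots,j+1$ have been completed
without failure, and $\Delta_j'=0$ otherwise. Then, for $j\ge j_0$,
\[
E\Bigl(\Bigl(\frac{\Delta'_{j-1}}{j-1}\Bigr)^2\Bigm|\cH_j\Bigr)\le
\Bigl(\frac{\Delta'_j}j\Bigr)^2+\frac{C\varepsilon_j}{j^2},
\]
and hence, for $j\ge j_0-1$,
\begin{equation}\label{delta}
E\Bigl(\frac{\Delta'_j}j\Bigr)^2\le C\sum_{i>j}\frac{\varepsilon_i}{i^2}
\le Cn^{-1/8}.
\end{equation}
By the maximal inequality, the probability that
$|\Delta_j'|>j/\log^4n$ for some $j\ge j_0$ is at most
$Cn^{-1/8}\log^8n$. Also,
$P(\Delta'_{j_0-1}\ne0)\le Cj_0^2n^{-1/8}=o(1)$. Since
$P(K_n^*>K)\to0$, we conclude that
\begin{equation}\label{second}
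P(\text{failure})\le\frac{C_0}{B^2}+o(1).
\end{equation}

\emph{Step 4. The law of the corrected sequence.} We bound the relative
entropy of the law of $(I_j,J_j,\tilde F_j)_j$ with respect to the law
of $(I_j,J_j,F_j)_j$. By Lemma \ref{back}$(a)$, the two sequences have
the same transition probabilities for $(I_j,J_j)$. Let $\tilde q_j$ be
the conditional law of $\tilde F_j$ given $\cH_j$, $J_j$ and $I_j=1$,
and let $q_j'=q(\,\cdot\,;A_j,\tilde N_j)$. By the chain rule and
convexity, the relative entropy is at most the sum over $j$ of the
expected relative entropies of $\tilde q_j$ with respect to $q'_j$.

Outside the window and after a failure, $\tilde q_j=q'_j$. At the other
indices the two laws agree conditionally on $(K,\infty)$. We may
therefore merge this set into a single point, and bound the relative
entropy by $\sum(\tilde q_j-q'_j)^2/q'_j$. On $[1,K]$ the weights $q_j'$
are comparable to $\gamma_j$. The difference $\tilde q_j-q'_j$ has three
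sources.
\begin{itemize}
\item Resampling changes the mass of each $k\in S_j$ by
$O(kt_j\delta_j\gamma_j(k))$, and the mass of $1$ by the opposite of the
sum of these changes. By the Cauchy--Schwarz inequality and
\eqref{rare}, this contributes at most
\[
Ct_j\sum_{k\in S_j}k^2t_j^2\delta_j^2\gamma_j(k)\le C\varepsilon_j/j .
\]
\item The two exceptions change the masses of $2$ and $3$ by
$3|\Delta_j|/(jx_j)$. This contributes at most $Ct_j^3\Delta_j^2/j^2$.
\item By \eqref{shift} and the sentence following it, the difference
$q_j-q_j'$ contributes at most
\[
C\,\frac{\Delta_j^2}{j^2}\Bigl(\sum_kk^2\gamma_j(k)+K^2e^{-K/t_j}\Bigr)
\le Ct_j^2\,\frac{\Delta_j^2}{j^2}.
\]
\end{itemize}
Now use \eqref{delta} and $\sum_{j<i}t_j^3\le Ci\,t_i^3$. The total
relative entropy is at most
\[
C\sum_j\Bigl(\frac{\varepsilon_j}j
+t_j^3\sum_{i>j}\frac{\varepsilon_i}{i^2}\Bigr)
\le C\sum_i\frac{t_i^3\varepsilon_i}i
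\le C\sum_{k>b}k^7e^{-\sqrt k/2}\to0 .
\]
In the last inequality we used \eqref{rare} and the fact that the sum of
$1/i$ over the indices with $k\in S_i$ is $O(\sqrt k)$.

By Pinsker's inequality, the total variation distance between the laws
of $(\tilde F_j)$ and $(F_j)$ tends to $0$. Together with \eqref{first}
and \eqref{second}, this shows that the distance in the theorem has
upper limit at most $2C_0/B^2$. As $B$ is arbitrary, the proof is
complete. \qed

\subsection*{The range of uniform convergence and the maximal degree.}
\textbf{Proof of Theorem \ref{range}.} By Theorem \ref{uniform}, the
relative error at degree $d$ is eventually at most
$C(\sqrt{\LL n/\lambda_{d+1}}+\LL n/\lambda_{d+1})$. Since $\lambda_k$
decreases in $k$, \eqref{cond} implies \eqref{unifconv} a.s.

Conversely, suppose that $\lambda_{d_n+1}\le a\LL n$ along a
subsequence, with some $a\ge1$. Let $k_n\le d_n+1$ be the least $k$ with
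$\lambda_k\le a\LL n$. By \eqref{yasymp}, $k_n\sim\frac14\log^2n$, and
for large $n$ we have
\[
a\LL n<\lambda_k\le3a\LL n\qquad\text{whenever }k_n-\sqrt{k_n}\le k<k_n.
\]
Put $\varepsilon=(6a)^{-1/2}$. We have
$(1+\varepsilon)\log(1+\varepsilon)-\varepsilon<\varepsilon^2/2$. So by
Stirling's formula, a Poisson variable with such a mean $\lambda_k$
exceeds $(1+\varepsilon)\lambda_k$ with probability at least
$e^{-\varepsilon^2\lambda_k}\ge(\log n)^{-1/2}$. There are at least
$\frac13\log n$ such values of $k$. By Theorem \ref{poisson}, with
probability tending to $1$ along the subsequence one of them satisfies
$X[n,k-1]>(1+\varepsilon)(n+1)c_{k-1}$. \qed

\textbf{Proof of Theorem \ref{max}.} Let $d$ be the integer part of
\[
\tfrac14\bigl(\log n-\tfrac12\LL n+\tfrac12\log(2e\pi)+x\bigr)^2 .
\]
By \eqref{yasymp}, $\sum_{k>d+1}\lambda_k\to e^{-x}$. Theorem
\ref{poisson} with $b_n=d+1$ gives $P(M_n\le d)\to\exp(-e^{-x})$.

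In version 2 we have $M_n=K_n^*-1$, and Lemma \ref{moments}$(c)$ gives
\[
2\sqrt{M_n}\le\log n+\bigl(\tfrac12+o(1)\bigr)\LL n\quad\text{a.s.}
\]
Define $k$ by $2\sqrt k=\log n-\frac12\LL n-2\log\LL n$. Then
$ny([k,\infty))$ is of order $(\LL n)^2$. By Proposition
\ref{intervals}, a.s.\ there is a clique of size at least $k$ for all
large $n$. This is the matching lower bound. Since
$|\cZ_n|=o(\log^2n)$ a.s., the maximal degrees of the two versions
eventually coincide. Thus the upper limit in the theorem is at most
$1/2$ in both versions. It equals $1/2$ because
$(2\sqrt{M_n}-\log n)/\LL n\to-1/2$ in probability, hence a.s.\ along a
subsequence. \qed

\textbf{Proof of Proposition \ref{thorn}.} As in \cite{bm2}, we embed the
model in continuous time. Each vertex is duplicated at rate $1$ and
loses its edges at rate $1$. The number $N(t)$ of vertices is a Yule
process, so $\log N(t)=t+O(1)$ a.s. After $n$ steps there are
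$(\frac12+o(1))n$ vertices. It is therefore enough to prove that the
largest clique size $K^*(t)$ is a.s.\ asymptotic to $t^2/4$.

The cliques evolve with generator $\cL$, and new ones are founded at
rate $N(t)$. Let $Y_t(h)$ be the sum of the function $h$ of Lemma
\ref{moments} over the clique sizes. Since $\cL h=h$, the process
$e^{-t}Y_t(h)-\int_0^te^{-s}N(s)\,ds$ is a local martingale. Optional
stopping gives
\[
P\Bigl(\sup_{t\le T}e^{-t}Y_t(h)\ge x\Bigr)\le\frac{1+T}x .
\]
Taking $T=2^i$ and $x=8^i$, we get $h(K^*(t))=O(t^3e^t)$ a.s. Thus
$\limsup K^*(t)/t^2\le1/4$.

For the lower bound fix $\varepsilon\in(0,1/2)$, let $t$ run through the
positive multiples of $\varepsilon$, and put
$k=\lceil(1-\varepsilon)t^2/4\rceil$. The sets of descendants of the
vertices present at time $t/2$ are independent birth and death
processes, and each is contained in a clique. Each of them has size at
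least $k$ at time $t$ with probability
\[
\frac{(1+2/t)^{-(k-1)}}{1+t/2}\ge\frac{e^{-(1-\varepsilon)t/2}}{1+t/2}.
\]
Eventually $N(t/2)\ge e^{t/2}/t$. On this event, the conditional
probability that $K^*(t)<k$ is at most
$\exp(-e^{\varepsilon t/2}/(t+t^2/2))$, which is summable. Given $k$
vertices of a clique at time $t$, each of them is chosen for erasure
during $[t,t+\varepsilon]$ with probability at most $\varepsilon$,
independently. By Hoeffding's inequality, at least $(1-2\varepsilon)k$
of them stay together throughout this interval, except with probability
$e^{-2\varepsilon^2k}$. The Borel--Cantelli lemma gives
$\liminf K^*(t)/t^2\ge(1-2\varepsilon)(1-\varepsilon)/4$ along all real
$t$, and we let $\varepsilon\to0$. \qed

\end{document}
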